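\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\def\e{\mathrm{e}}
\def\g{\mathsf{g}}
\def\s{\mathsf{s}}
\def\k{\mathsf{k}}
\def\E{E_{3Q}}
\def\Lm{L_{\min}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\begin{document}

\title{Three-Quark Potentials and the Transition near $\frac23\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-quark potential in Andreev's effective string model for arbitrary positions of the quarks. Up to an error exponentially small in the shortest side of the quark triangle, we reduce the model to a four-dimensional one, in which the string junction interacts with each quark through one explicit potential. From this we derive infrared asymptotics that are uniform in the shape of the triangle and go one order beyond the known constant terms. We also settle the open question of what happens near the angle $\frac23\pi$. The quark-junction potential has a shallow well, and for large triangles this causes a first-order transition at an angle below $\frac23\pi$, which we compute. In contrast, for all triangles with sides up to about $30$ fm, we prove that the string configuration is unique and the potential is analytic.
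\end{abstract}
\maketitle

\section{Introduction}

The static potential of three heavy quarks is the main input of potential models for triply heavy baryons, and it has been measured accurately on the lattice \cite{suga,koma}. At large separations it grows as $\sigma\Lm$, where $\sigma$ is the string tension and $\Lm$ is the length of the shortest network joining the quarks. The junction of this network is the Fermat point $F$, which runs into a quark when the largest angle $\theta$ of the triangle reaches $\frac23\pi$.

A five-dimensional string model that reproduces the lattice data was developed by Andreev \cite{az,a08,a16}. Its infrared (IR) behavior was obtained in \cite{a25}, and it has two regimes:

(1) For $\theta<\frac23\pi$,
\begin{equation}\label{old1}
\E=\sigma\Lm+C+o(1)\,,
\end{equation}
where $C$ does not depend on the geometry.

(2) For $\theta>\frac23\pi$,
\begin{equation}\label{old2}
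\E=\sigma(L_1+L_2)+C(\theta)+o(1)\,,
\end{equation}
where $L_1$ and $L_2$ are the sides enclosing $\theta$.

The $o(1)$ terms were not determined, and a neighborhood of $\frac23\pi$ was excluded. There the force balance equations were found numerically to have several solutions, and the nature of the transition was left as an open problem. Other approaches do not fill this gap. The effective theory of long strings \cite{jf,kz,lz} assumes that the junction is away from the quarks, and \cite{lz} explicitly leaves the opposite case for the future. The field correlator calculation of \cite{kuz} gives a rapid change of the constant term at $\frac23\pi$, but there the junction is placed at $F$ by hand.

Here we solve the problem within the classical string model. We obtain a single formula, Eq.\eqref{main}, which holds for all shapes with an exponentially small error. It leads to the sharper versions \eqref{Ylaw} and \eqref{Vlaw} of the expansions above, and to a first-order transition between them at the angle \eqref{thetac}. We further prove that no transition occurs at hadronic sizes. All statements concern the absolute minimum of the energy, and no symmetry of the triangle is assumed.

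The plan is as follows. Sec.II describes the model. In Sec.III we introduce the quark-junction potential and determine its shape. Sec.IV is devoted to the IR limit, and Sec.V to triangles of finite size. Some comments and remaining problems are collected in Sec.VI. Appendix A contains elementary inequalities, and Appendix B the required properties of a single string.

\section{Preliminaries}

We take the model as formulated in \cite{a16,a25}. The background metric is
\begin{equation}
ds^2=\e^{\s r^2}\frac{R^2}{r^2}\bigl(dt^2+d\mathbf{x}^2+dr^2\bigr)\,,\qquad 0<r\le 1/\sqrt{\s}\,.
\end{equation}
The quarks $Q_i$ sit at $r=0$. Three Nambu-Goto strings join them to a baryon vertex \cite{witten}, whose action is $3\g\k\int dt\,\e^{-2\s r^2}/r$, with $\g=R^2/2\pi\alpha'$. The string tension is $\sigma=\e\g\s$. The fit to lattice data gives $\g=0.176$, $\s=0.44\,\text{GeV}^2$ and $\k=-0.083$.

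We measure lengths in units of $1/\sqrt\s\approx0.30$ fm and energies in units of $\sigma/\sqrt\s\approx317$ MeV, and write $v=r^2$. A static string then has the energy $\int w\sqrt{d\mathbf x^2+dr^2}$, and the vertex has the energy $U$, where
\begin{equation}
w(r)=\frac{\e^{v-1}}{v}\,,\qquad U(r)=-\kappa\,\frac{\e^{-2v-1}}{r}\,,\qquad \kappa=-3\k\,.
\end{equation}
We assume $0<\kappa<\frac12$, which includes the fitted value $\kappa=0.249$. Constants in $O$-symbols may depend on $\kappa$, but never on the triangle. We will repeatedly use
\begin{equation}
h=\sqrt{w^2-1}\,,\quad \mu=-h'\,,\quad f=U'\,,\quad H(r)=\int_r^1h\,dr\,,\quad X(r)=\int_0^r\frac{dr}{h}\,,
\end{equation}
as well as $S=h/w$, $\gamma=f/w$ and $m=-w'/w$.

Let $D(d,r)$ be the minimal renormalized energy of a string running from a quark to the point at depth $r$ and horizontal distance $d$. Let $\alpha$ be its tangent angle at that point. We call the string ascending if $\alpha\ge0$ and descending otherwise. As shown in Appendix B,
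\begin{equation}\label{pq}
\partial_dD=p=w\cos\alpha\,,\qquad \partial_rD=q=w\sin\alpha\,,\qquad \partial_rp<0\quad\text{for }d>0\,.
\end{equation}
Moreover, there is a constant $c_0$ such that
\begin{equation}\label{D}
D=c_0+d+H(r)+\cR(d,r)\,,
\end{equation}
where the remainder $\cR$ and its derivative $\eta=\partial_r\cR=h+q$ obey
\begin{equation}\label{bounds}
|\cR|\le2w^2\e^{1-2d}\,,\quad |p-1|\le4w^2\e^{1-2d}\,,\quad 0<\eta\le2w\,\e^{1-2d}\,,\quad \partial_r\eta\ge-2\mu\,.
\end{equation}
The string with $p=1$ has the profile $d=X(r)$, and on it $\cR=-2H$.

If $Y$ is the projection of the vertex onto the boundary and $d_i=|YQ_i|$, the potential is
\begin{equation}\label{def}
\E=\min_{Y,r}\cE(Y,r)\,,\qquad \cE=\sum_{i=1}^3D(d_i,r)+U(r)\,.
\end{equation}
The critical points of $\cE$ are the solutions of the force balance equations of \cite{a25}. Since $p>0$ for $d>0$, they all have $Y$ inside the triangle or on its boundary. We therefore keep $Y$ in the plane of the quarks.

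\section{The quark-junction potential}

By Appendix A, $\mu\ge2$ and $0<-f'\le2\kappa\mu$. So for $n=1,2,3$ the function $nh-f$ decreases strictly from $+\infty$ to a negative value. Denote its zero by $\rho_n$, so that $\rho_1<\rho_2<\rho_3<1$. The function $G=3H+U$ has its minimum at $\rho_3$, and \eqref{D} gives
\begin{equation}\label{split}
\cE=C+\sum_i d_i+\Bigl[G(r)-G(\rho_3)+\sum_i\cR(d_i,r)\Bigr]\,,\qquad C=3c_0+G(\rho_3)\,.
\end{equation}
This $C$ is the constant in \eqref{old1}.

Now let two strings be infinitely long, and keep the third quark at a distance $d$ from $Y$. This leads us to define
\begin{equation}\label{W}
W(d)=\min_r\bigl[G(r)-G(\rho_3)+\cR(d,r)\bigr]\,,\qquad T(d)=d+W(d)\,.
\end{equation}
We call $W$ the quark-junction potential.

\subsection{The effective tension}

The function minimized in \eqref{W} is uniformly convex, since
\begin{equation}\label{convex}
G''+\partial_r\eta\ \ge\ \mu+f'\ \ge\ 2(1-2\kappa)\,.
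\end{equation}
Its derivative is $\eta-3h+f=w(\sin\alpha-2S+\gamma)$. This is positive for $r\ge\rho_3$. It is negative for $r\le\frac12$, where $2S>1.69$ and $\gamma\le0.52$. Hence there is a unique minimum $r(d)\in(\frac12,\rho_3)$, and at it
\begin{equation}\label{eq}
q=2h-f\,,\qquad\text{or equivalently}\qquad \eta=3h-f\,.
\end{equation}
The function $r(d)$ is strictly increasing because $\partial_d\eta=\partial_rp<0$. From \eqref{bounds}, \eqref{eq} and \eqref{pert},
\begin{equation}\label{far}
\rho_3-r(d)=O(\e^{-2d})\,,\qquad W(d)=\cR(d,\rho_3)+O(\e^{-4d})=O(\e^{-2d})\,.
\end{equation}

Next, $T'(d)=p$ and $p^2=1+h^2-q^2$. Substituting \eqref{eq}, we find that the effective tension is given by the factorized expression
\begin{equation}\label{factor}
T'(d)^2=1+(f-h)(3h-f)\Big|_{r=r(d)}\,.
\end{equation}
Together with \eqref{eq}, this determines $W$ by quadratures, with $r$ as a parameter.

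\subsection{The bound state}

The factor $3h-f$ in \eqref{factor} is always positive. The factor $f-h$ is negative at $d=0$, where $q=w>h$, and it changes sign once, at $r=\rho_1$. There $p=1$, so $d=X(\rho_1)$ and $\cR=-2H(\rho_1)$. We conclude that $W$ decreases on $[0,d_*]$ and then increases to zero, with
\begin{equation}\label{B}
d_*=X(\rho_1)\,,\qquad W(d_*)=-B\,,\qquad B=2H(\rho_3)+\int_{\rho_1}^{\rho_3}(f-h)\,dr>0\,.
\end{equation}
Thus a quark and the junction form a bound state of size $d_*$ and binding energy $B$. The attractive tail is computed in Appendix B:
\begin{equation}\label{tail}
W(d)=-A\,\e^{-2d}\bigl(1+o(1)\bigr)\,,\qquad A=h_0^2\,\e^{-2X(\rho_3)}\,,\qquad h_0=\lim_{r\to1}h\,\e^{2X}\,.
\end{equation}
For the fitted parameters, $B\approx0.25$ MeV, $d_*\approx0.39$ fm and $A\approx7$ MeV.\footnote{These are rounded hand evaluations of \eqref{B} and \eqref{tail}. No proof depends on them.}

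We also need convexity in the well. For $r\le\rho_1$, the right hand side of \eqref{factor} has a positive $r$-derivative. So $r$ is a non-decreasing analytic function of $p$ for $0\le p\le1$ and slightly beyond. The string is ascending there, and therefore $d=\int_0^{r(p)}p\,(w^2-p^2)^{-1/2}dr$ has a positive $p$-derivative. Hence there is $d_+>d_*$ with $T''>0$ on $[0,d_+]$. As $T'(0)=0$, the function $T(|Y|)$ is uniformly convex on the disc $|Y|\le d_+$.

For $\theta$ ranging from slightly below $\frac23\pi$ up to $\pi$, we can now define $d_\theta\in[0,d_+)$ and $W_\theta$ by
\begin{equation}\label{Wtheta}
T'(d_\theta)=2\cos\tfrac\theta2\,,\qquad W_\theta=T(d_\theta)-2d_\theta\cos\tfrac\theta2\,.
\end{equation}
It follows that $dW_\theta/d\theta=d_\theta\sin\frac\theta2$ and $W_{2\pi/3}=-B$.

These formulas explain the numerical findings in Appendix F of \cite{a25}. The solutions found there with two infinite strings are the roots of $T'(d)=2\cos\frac\theta2$. Since $T'-1$ is positive for $d>d_*$ and vanishes at both ends of this range, there are at least two roots for $\theta$ slightly below $\frac23\pi$. The maximum of $(f-h)(3h-f)$ is about $1.6\times10^{-3}$. This puts the edge of the window at $\frac23\pi-\theta\approx2.9\times10^{-4}\pi$, in agreement with the reported value $\theta=0.66638\pi$.

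\section{The infrared behavior for an arbitrary triangle}

Let $\ell$ be the shortest side of the triangle, and put $\Phi(Y)=\sum_id_i$, so that $\Lm=\min\Phi$.

\subsection{Reduction to four dimensions}

Take $\ell\ge5$, fix any $Y$, and order the distances as $d_a\le d_b\le d_c$. The triangle inequality gives $d_a+d_b\ge\ell$, and so $d_b\ge\frac52$. For $r\le\frac12$, the bounds \eqref{bounds} yield
\[
\partial_r\cE\le w\,(1-2S+\gamma+4\e^{-4})<0\,.
\]
We may therefore restrict $r$ to $[\frac12,1]$, where $w$ is bounded.

On this interval we treat $P(r)=\cR(d_b,r)+\cR(d_c,r)$ as a perturbation of the uniformly convex function $G+\cR(d_a,\cdot)$. Its derivative is $O(\e^{-2d_b})$. By \eqref{pert}, the minimum of the bracket in \eqref{split} equals
\[
W(d_a)+P\bigl(r(d_a)\bigr)+O(\e^{-4d_b})\,.
\]
The first relation in \eqref{far} gives $P(r(d_a))=P(\rho_3)+O(\e^{-2d_a-2d_b})$. The second gives $P(\rho_3)=W(d_b)+W(d_c)+O(\e^{-4d_b})$. All these errors are $O(\e^{-2\ell})$, so
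\begin{equation}\label{reduced}
\min_r\cE(Y,r)=C+\Phi(Y)+\sum_iW(d_i)+O(\e^{-2\ell})
\end{equation}
uniformly in $Y$. Minimizing over $Y$ and restoring the units, we arrive at
\begin{equation}\label{main}
\E=C+\min_Y\sum_{i=1}^3\Bigl(\sigma|YQ_i|+W(|YQ_i|)\Bigr)+O\bigl(\e^{-2\sqrt\s\,\ell}\bigr)\,.
\end{equation}
This is our basic result. It holds for all angles, including $\frac23\pi$, and for all ratios of the sides.

\subsection{The two kinds of minima}

From now on $\ell$ is large. Place $Q_3$, the vertex with the largest angle $\theta$, at the origin. Let $L_i=|Q_3Q_i|$, let $\mathbf n_i$ be the unit vectors along these two sides, and let $\mathbf n$ be the unit vector along their bisector. Put $d=d_3=|Y|$ and
\begin{equation}
\Lambda=\frac{2L_1L_2}{L_1+L_2}\,,\quad \tau=\tfrac23\pi-\theta\,,\quad \varepsilon=2\cos\tfrac\theta2-1\,,\quad \delta=L_1+L_2-\Lm\,.
\end{equation}
Note that $\ell\le\Lambda\le2\ell$. Since $d_i\ge L_i-Y\cdot\mathbf n_i$ for $i=1,2$,
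\begin{equation}\label{lin}
\Phi(Y)\ge L_1+L_2-\varepsilon d\,.
\end{equation}
For $\tau>0$, elementary geometry gives $\Lm^2=L_1^2+L_2^2+2L_1L_2\cos\tau$ and
\begin{equation}\label{geo}
\delta=\frac{4L_1L_2\sin^2\frac\tau2}{L_1+L_2+\Lm}\ge\Lambda\sin^2\tfrac\tau2\,,\qquad |FQ_3|=\frac{2L_1L_2\sin\tau}{\sqrt3\,\Lm}\,.
\end{equation}
It follows that $\varepsilon\le\sqrt3\sin\frac\tau2\le\sqrt{3\delta/\Lambda}$. Then \eqref{lin} at $Y=F$ shows that $|FQ_3|\ge\sqrt{\delta\Lambda/3}$.

First we exclude the neighborhoods of $Q_1$ and $Q_2$. The angle at either of them is at most $\frac\pi2$. Moving from such a quark along the bisector by $t=\ell/5$ lowers $\Phi$ by at least $(\sqrt2-1)t-t^2/\ell>\ell/25$. Since $|\nabla\Phi|\le3$ and $W$ is bounded, both $F$ and any minimizer of $\cE$ lie at least $\ell/100$ away from $Q_1$ and $Q_2$. So $W(d_1)$ and $W(d_2)$ are exponentially small. We call the junction \emph{bound} if $d\le\ln\ell$, and \emph{free} otherwise.

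\subsubsection{A bound junction}

Suppose that either $\tau\le0$, or $\tau>0$ and $\delta\le2B$. In the latter case $\varepsilon=O(\ell^{-1/2})$. On the disc $d\le d_+$,
\begin{equation}
\Phi+W(d)=L_1+L_2+\Bigl[T(d)-2\cos\tfrac\theta2\;Y\cdot\mathbf n\Bigr]+\sum_{i=1}^2\frac{|Y\times\mathbf n_i|^2}{2L_i}+O(\ell^{-2})\,.
\end{equation}
The bracket is uniformly convex and has its minimum $W_\theta$ at $Y=d_\theta\mathbf n$. The sum has a gradient $O(1/\ell)$. By \eqref{pert}, the minimum of $\cE$ over the disc is
\begin{equation}\label{EV}
E_V=C+L_1+L_2+W_\theta+\frac{d_\theta^2\sin^2\frac\theta2}{\Lambda}+O(\ell^{-2})\,,
\end{equation}
and it is attained at $Y=d_\theta\mathbf n+O(1/\ell)$.

Outside the disc, $W(d)\ge W(d_+)>-B$, whereas $W_\theta\le-B-\varepsilon d_*$. So \eqref{lin} shows that the energy exceeds $E_V$ for all $d\ge d_+$ if $\tau\le0$, and for $d_+\le d\le\ln\ell$ if $\tau>0$. In particular, $\E=E_V$ for $\theta\ge\frac23\pi$.

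\subsubsection{A free junction}

Now let $\tau>0$. By \eqref{far}, a free junction has an energy of at least $C+\Lm-O(\ell^{-2})$. For $\delta\le2B$, on the other hand, $E_V=C+\Lm+\delta-B+o(1)$. Thus every minimizer is bound if $\delta\le B/2$.

For $\delta\ge B/2$, all the distances $|FQ_i|$ grow with $\ell$, and hence $W(|FQ_i|)<0$. The trial point $Y=F$ then gives $\E\le C+\Lm+O(\e^{-2\ell})$. By \eqref{lin}, a bound junction has an energy of at least
\[
C+\Lm+\delta-\sqrt{3\delta/\Lambda}\,\ln\ell-B-o(1)\,.
\]
Thus every minimizer is free if $\delta\ge2B$.

Consider any free minimizer with $\delta\ge B/2$. The above bounds show that $\Phi(Y)-\Lm=O(\ell^{-2})$. In the unit disc around $F$, the two ends of the shortest side are at distances at most $\ell+1$, and they are seen at an angle close to $\frac23\pi$. The Hessian of $\Phi$ is therefore at least $\text{const}/\ell$ in that disc. As $\Phi$ is convex, it follows that $|YF|=O(\ell^{-1/2})$, and so $d_i=|FQ_i|+o(1)$. Using $\Phi\ge\Lm$ for a lower bound, $Y=F$ for an upper bound, and the tail \eqref{tail}, we get $\E=E_Y$ with
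\begin{equation}\label{EY}
E_Y=C+\Lm-A\bigl(1+o(1)\bigr)\sum_i\e^{-2|FQ_i|}\,.
\end{equation}
The error in \eqref{reduced} has been absorbed, because $\min_i|FQ_i|\le\ell/\sqrt3$.

\subsection{What happens near $\frac23\pi$?}

It remains to examine the window $B/2\le\delta\le2B$. We fix $L_1$, $L_2$ and $\mathbf n$, and vary $\theta$. In the window, \eqref{geo} gives
\begin{equation}\label{win}
\delta=\tfrac14\Lambda\tau^2+O(\ell^{-1})\,,\qquad |FQ_3|=\Lambda\tau/\sqrt3+O(\ell^{-1/2})\,.
\end{equation}
The direction of $F$ is within $\tau$ of $\mathbf n$. So every minimizer lies in one of two disjoint regions that do not depend on $\theta$. The first is the disc $d\le d_+$. The second is the sector $c_1\sqrt\ell\le d\le c_2\sqrt\ell$, $Y\cdot\mathbf n\ge d/2$, with suitable positive constants $c_1$ and $c_2$.

We now differentiate the exact energy at a fixed position of the vertex. Using \eqref{bounds}, in both regions we have
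\begin{equation}\label{torque}
\partial_\theta\cE=\sum_{i=1}^2p_i\,\partial_\theta d_i=\sin\tfrac\theta2\;Y\cdot\mathbf n+O\bigl((1+d^2)/\ell\bigr)\,.
\end{equation}
This is $O(1)$ on the disc and at least $\text{const}\sqrt\ell$ on the sector. Hence the minimum over the sector minus the minimum over the disc is a continuous, strictly increasing function of $\theta$. It is negative at $\delta=2B$ and positive at $\delta=B/2$. It therefore vanishes at exactly one angle $\theta_c$.

At this angle $E_V=E_Y$, which means $\delta+W_\theta=O(1/\ell)$. With \eqref{win} and $W_\theta=-B-\frac{\sqrt3}2d_*\tau+O(\tau^2)$, this becomes
\[
\tfrac14\Lambda\tau^2-\tfrac{\sqrt3}2d_*\tau-B=O(1/\Lambda)\,.
\]
Solving for $\tau$ and restoring the units, we find
\begin{equation}\label{thetac}
\theta_c=\tfrac23\pi-2\sqrt{\frac{B}{\sigma\Lambda}}-\frac{\sqrt3\,d_*}{\Lambda}+O(\Lambda^{-3/2})\,.
\end{equation}

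This completes the description of the IR limit. As $\ell\to\infty$, uniformly in the shape of the triangle,
\begin{align}
\E&=\sigma\Lm+C-A\bigl(1+o(1)\bigr)\sum_{i=1}^3\e^{-2\sqrt\s\,|FQ_i|}\,,&&\theta\le\theta_c\,,\label{Ylaw}\\
\E&=\sigma(L_1+L_2)+C+W_\theta+\frac{\sigma d_\theta^2}{2}\sin^2\tfrac\theta2\Bigl(\frac1{L_1}+\frac1{L_2}\Bigr)+O(\ell^{-2})\,,&&\theta\ge\theta_c\,.\label{Vlaw}
\end{align}
At $\theta_c$ two different string configurations are both absolute minima. As $\theta$ increases through $\theta_c$, the distance from the junction to $Q_3$ jumps from $2\sqrt{B\Lambda/3\sigma}+O(1)$ to $d_*+o(1)$. The one-sided derivatives of $\E$ are the extreme values of \eqref{torque} over the minimizers, so
\begin{equation}
\partial_\theta\E\big|_{\theta_c-0}=\sqrt{\sigma B\Lambda}+O(1)\,,\qquad \partial_\theta\E\big|_{\theta_c+0}=\tfrac{\sqrt3}{2}\sigma d_*+o(1)\,.
\end{equation}
The exact potential thus has a kink, and the transition is of first order.

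Three remarks follow from these formulas. First, the constant in \eqref{old2} is $C(\theta)=C+W_\theta$. Its monotonic growth, observed numerically in \cite{a25}, follows from $dW_\theta/d\theta=d_\theta\sin\frac\theta2$. At $\theta=\frac23\pi$ it equals $C-B$, so the constant term is discontinuous there.

Second, the expansion \eqref{old1} is not uniform in the angle. For $\theta\le\frac23\pi$, its uniform version is
\begin{equation}
\E=C+\min\bigl\{\sigma\Lm,\ \sigma(L_1+L_2)-B\bigr\}+O(\ell^{-1/2})\,.
\end{equation}

Third, the two regimes are approached in different ways. The $Y$-law has no classical power corrections, like the quark-antiquark potential \cite{kss}. In contrast, \eqref{Vlaw} contains a repulsive $1/L$ term, which vanishes only for collinear quarks.

\section{Triangles of finite size}

Since $B$ is small, one may suspect that the transition requires very large triangles. We now prove this. Assume that $\kappa\le\frac14$ and that the quarks are distinct, with the longest side $L\le100$. The shortest side may be arbitrarily small.

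\subsection{The second variation}

Let $\mathbf u_i$ be the horizontal unit vector pointing from $Q_i$ to $Y$.\footnote{If $Y=Q_i$, any unit vector will do, and the formulas below hold by continuity.} Attach to string $i$ the orthonormal frame consisting of $t_i=(\mathbf u_i\cos\alpha_i,\sin\alpha_i)$, $\nu_i=(-\mathbf u_i\sin\alpha_i,\cos\alpha_i)$ and a horizontal vector $\beta_i$. At a critical point of $\cE$,
\begin{equation}\label{fbe}
\sum_i\mathbf u_i\cos\alpha_i=0\,,\qquad \sum_i\sin\alpha_i=-\gamma\,.
\end{equation}
For each string define
\begin{equation}\label{ab}
a=\frac{\partial_r\alpha}{\cos\alpha}\,,\qquad b=\frac{\cos\alpha}{d}-m\sin\alpha\,.
\end{equation}
The equation of motion \eqref{eom} reads $\partial_d\alpha=-m-a\sin\alpha$. Differentiating \eqref{pq} then gives
\[
\partial_d^2D=w\sin\alpha\,(m+a\sin\alpha)\,,\quad \partial_d\partial_rD=-w\cos\alpha\,(m+a\sin\alpha)\,,\quad \partial_r^2D=w\,(a\cos^2\alpha-m\sin\alpha)\,.
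\]
The second derivative along $\beta_i$ is $p_i/d_i$. We sum over the strings and use \eqref{fbe}. The Hessian of $\cE$ on a unit vector $Z$, with radial component $Z_r$, becomes
\begin{equation}\label{hess}
\frac{\cE''(Z,Z)}{w}=\sum_i\Bigl[a_i(Z\cdot\nu_i)^2+b_i(Z\cdot\beta_i)^2\Bigr]-m\gamma-\chi Z_r^2\,.
\end{equation}
Here
\begin{equation}\label{chi}
\chi=-2m\gamma-\frac{f'}{w}=2\kappa r\,\e^{-3v}\Bigl(16v-4-\frac1v\Bigr)\le\tfrac25r\,,
\end{equation}
because $(16v-5)\e^{-3v}\le\frac{16}3\e^{-31/16}<0.77$.

Appendix B establishes the following bounds. Every string has $a\ge1/r=\frac m2+r$. We have $b\ge\frac m2$ if the string is ascending or if $v\le\frac12$. A descending string has $b\ge b_\downarrow$, where
\begin{equation}\label{bdown}
b_\downarrow=S\quad\text{if }m\ge1\,,\qquad b_\downarrow=mS+\frac{1-m}{wL}\quad\text{if }m<1\,.
\end{equation}

The numbers $x_i=Z\cdot t_i$ satisfy $|x_i|\le1$ and, by \eqref{fbe}, $|\sum x_i|\le\gamma$. The extreme points of this set are the permutations of $(1,-1,\pm\gamma)$, so $\sum x_i^2\le2+\gamma^2$. Consequently, if $0\le b_0\le\frac m2$ is a lower bound for all the $b_i$, then for any $j$
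\begin{equation}\label{hess2}
\cE''(Z,Z)/w\ \ge\ (1-\gamma^2)\,b_0+r\,(Z\cdot\nu_j)^2-m\gamma-\tfrac25rZ_r^2\,.
\end{equation}

\subsection{Stability}

For $v\le\frac12$, take $b_0=\frac m2$. Here $2r\le m$ and $\gamma\le0.26$. The right hand side of \eqref{hess2} is thus at least $m\bigl[\frac12(1-\gamma^2)-\gamma-\frac15\bigr]>0$.

For $v\ge\frac12$, we have $\gamma<0.168$. By \eqref{fbe} some string $j$ is descending, and $\eta>0$ implies $|\sin\alpha_j|<S$. Hence $|Z_r|\le|Z\cdot\nu_j|+S$, and so $Z_r^2\le\frac52(Z\cdot\nu_j)^2+\frac53S^2$. Since $S\le\frac m2$, positivity follows if
\begin{equation}\label{need}
(1-\gamma^2)\,b_0>m\bigl(\gamma+\tfrac13rS\bigr)\,,\qquad b_0=\min\{\tfrac m2,b_\downarrow\}\,.
\end{equation}
For $b_0=\frac m2$ this holds because $rS\le1-v\le\frac12$. For $b_0=b_\downarrow$ there are three cases.

(i) Let $m\ge1$. Then $v<0.61$, $m\le\sqrt2$ and $S>0.43$. So $(1-\gamma^2)/m>0.68$, whereas $\gamma/S+r/3<0.66$.

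(ii) Let $m<1$ and $v\le0.85$. By \eqref{fprime}, $h-1.8f$ is decreasing. It is positive at $v=0.85$, where $S>0.157$ and $\gamma<0.086$. Hence $\gamma/S+r/3<0.89<1-\gamma^2$.

(iii) Let $v\ge0.85$. Then $\gamma<0.086$, $m<0.326$, $w<1.013$, and $m\le2S/r<2.17S$ by \eqref{S}. It is enough to show that
\[
\frac{(1-\gamma^2)(1-m)}{wL}>m\bigl[\gamma-(\tfrac23-\gamma^2)S\bigr]\,.
\]
The right hand side is at most $2.17\gamma^2/(4\times0.659)<0.0061$. The left hand side exceeds $0.66/L\ge0.0066$.

Thus every critical point of $\cE$ is a non-degenerate local minimum.

\subsection{Uniqueness and analyticity}

Consider the cylinder formed by a large disc in $Y$ and an interval $r_{\min}\le r\le1$. On its side, $\nabla\cE$ points outward because $p_i>0$. At $r=1$ we have $\partial_r\cE=\sum\eta_i+f>0$.

To treat small $r$, note that two of the strings have $d_i\ge\ell/2$. By Appendix B, their $p_i$ and $\eta_i$ stay bounded as $r\to0$. So $\sin\alpha_i=\eta_i/w-S\to-1$ for these two strings, and $\partial_r\cE\le w\,(-1+\kappa+o(1))<0$.

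For small $r_{\min}$, therefore, the cylinder contains all the critical points, and $\nabla\cE$ points outward on its whole boundary. By the Poincar\'e-Hopf theorem \cite{milnor}, the indices of the critical points add up to one. Each index is $+1$, so there is exactly one critical point. The function $\cE$ is analytic, so the implicit function theorem applies to it.

We have proved the following. For $-\frac1{12}\le\k<0$ and any triangle with sides at most $100/\sqrt\s\approx30$ fm, the force balance equations have exactly one solution. This solution is the absolute minimum of the energy, and $\E$ is a real analytic function of the quark positions. In particular, nothing singular happens at $\frac23\pi$, or at the changes between the basic configurations of \cite{a25}.\footnote{The stability of baryon vertices in other backgrounds was studied in \cite{ss}.}

\section{Conclusions}

We end with a few comments.

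(1) It was suggested in \cite{a25} that the model acts like a four-dimensional one with unequal string tensions, and that at large angles a quark merges with the junction into a dressed object $[Q]$. Equation \eqref{main} makes both ideas quantitative. The tension of a string of length $d$ is $\sigma+W'(d)$, and $[Q]$ is the bound state \eqref{B}. The potential $W$ is mostly repulsive. The constants quoted in \cite{a25} give $W(0)=C(\pi)-C\approx61$ MeV, far more than the depth of the well.

(2) For hadronic sizes the change of regime is a smooth crossover. Near $\frac23\pi$ one should then use \eqref{main}, rather than the expansions \eqref{Ylaw} and \eqref{Vlaw}. It would be interesting to see whether lattice data for different triangles can be described by one function $W$.

(3) We have shown that the transition is absent below $30$ fm and present at sufficiently large sizes. We have not located the size at which it first appears. Comparing the curvature of $W$, of order $\s B$, with that of $\sigma\Phi$, of order $\sigma/\Lambda$, suggests a few hundred fm. This is only an estimate.

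(4) Our analysis is classical, as is that of \cite{a25}. String fluctuations add $1/L$ terms \cite{jf,kz,lz}, which dominate the exponential term in \eqref{Ylaw} and are of the same order as the power term in \eqref{Vlaw}. Whether the shallow well survives them is an open question, and we make no claim about a first-order transition in $SU(3)$ gauge theory itself.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Notation and useful inequalities}

Explicitly,
\begin{equation}
S=\sqrt{1-v^2\e^{2(1-v)}}\,,\quad \gamma=\kappa(1+4v)\e^{-3v}\,,\quad m=\frac{2(1-v)}{r}\,,\quad \mu=\frac{mw}{S}\,.
\end{equation}
The functions $w$, $S$ and $m$ decrease with $r$, and $m'=-2-2/v$. The function $\gamma$ is at most $1.04\kappa$ and decreases for $v>\frac1{12}$.

We have
\begin{equation}\label{S}
1-v\le S\le \tfrac12m\,.
\end{equation}
The lower bound is equivalent to $(1-z)\e^{2z}\le1+z$ with $z=1-v$. The upper bound follows from $S^2\le2\ln w$ and $-2\ln v\le1/v-v$. As a result, $\mu\ge mw$ and $2w\le\mu\le2w/r$.

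Next,
\begin{equation}\label{fprime}
0<-\frac{f'}{\mu}=\kappa\,\e^{-3v}(1+2v+8v^2)\,\frac{S}{1-v}\le2\kappa\,.
\end{equation}
Indeed, $\e^{3v}\ge1+3v+\frac92v^2+\frac92v^3\ge1+2v+8v^2$, and $S/(1-v)\le\min\{1/(1-v),1/r\}\le2$.

Finally, let a function $J$ on a convex set have a Hessian of at least $M>0$ and a minimum at $z_0$. Let $|\nabla P|\le\lambda$. Then $J+P\ge(J+P)(z_0)+\frac M2|z-z_0|^2-\lambda|z-z_0|$, and hence
\begin{equation}\label{pert}
0\le(J+P)(z_0)-\min(J+P)\le\frac{\lambda^2}{2M}\,.
\end{equation}

\section{A static string ending on a quark}

\subsection{The field of strings}

Let $x$ be the horizontal distance from the quark, and let a dot denote $d/dx$ along a string. The equations of motion are
\begin{equation}\label{eom}
\dot r=\tan\alpha\,,\qquad \dot\alpha=-m\,,
\end{equation}
and $p=w\cos\alpha$ is conserved. A string with $p<1$ reaches the wall $r=1$. The string with $p=1$ approaches the wall along $x=X(r)$. A string with $p>1$ turns back at the depth $r_0$ given by $w(r_0)=p$.

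Near the quark, $r\simeq(3x/\e p)^{1/3}$ and $\cos\alpha\simeq(9\e px^2)^{1/3}$. So $\xi=-\partial_pr$ and $\zeta=-\partial_p\alpha$, taken at fixed $x$, are initially positive. They obey $\dot\xi=\zeta/\cos^2\alpha$ and $\dot\zeta=-m'\xi$ with $-m'>0$, and therefore they remain positive. Hence the strings never cross, and
\begin{equation}\label{mono}
\partial_rp<0\,,\qquad\partial_r\alpha>0\,.
\end{equation}
The strings also cover the strip $d\ge0$, $0<r\le1$. Indeed, the point where a string crosses a given depth moves continuously from $x=0$, at $p=0$, to infinity as $p\to1$. For $r<1$, this limit is reached on the descending branch.

We thus have a field of extremals, and the classical argument of Weierstrass applies \cite{gf}. By \eqref{eom}, the form $p\,dx+q\,dr$ is closed. It is the differential of a function $D$ with $|\nabla D|=w$. The energy of any curve is then at least the increment of $D$ along it, with equality on the strings of the field. This proves that these strings are absolute minima, and it gives \eqref{pq}. The function $D$ is analytic. Near $d=0$ it is analytic in $d^2$, since $d/p$ and $D$ are analytic in $p^2$.

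On the string with $p=1$ we have $q=h$, so $D-d+H$ is a constant. This defines $c_0$, and it gives $\cR=-2H$ on that string.\footnote{In the notation of \cite{a25}, $c_0=c-I_0/\e$.}

\subsection{Bounds on the remainder}

From \eqref{eom}, $\dot h=-\mu q/p$ and $\dot q=-\mu h/p$. Adding these, we get
\begin{equation}
\dot\eta=-\mu\eta/p\,.
\end{equation}
Since $\eta\to+\infty$ at the quark, $\eta$ is positive everywhere. Put $y=\eta/p$. The inequalities $\mu\ge2w$, $p\le w$ and $\eta\le2w$ give $\dot y\le-y\max\{2,y\}$. Integration yields
\begin{equation}\label{y}
y\le1/d\quad\text{for all }d\,,\qquad y\le2\e^{1-2d}\quad\text{for }d\ge\tfrac12\,.
\end{equation}
Together with $\eta\le2w$, this proves $\eta\le2w\,\e^{1-2d}$ for all $d$.

The identity $p^2-1=(h-q)\eta$ then gives the bound on $\partial_d\cR=p-1$ in \eqref{bounds}. So $\cR$ has a limit as $d\to\infty$, and this limit does not depend on $r$ because $\eta\to0$. Evaluating it along $d=X(r)$ shows that it is zero, which gives the bound on $\cR$. Finally, \eqref{mono} implies $\partial_rq\ge-mw\ge-\mu$, that is, $\partial_r\eta\ge-2\mu$.

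If $p>1$, the angle $\alpha$ decreases at a rate of at least $m(r_0)$, so $d\le\pi/m(r_0)$. Hence $p$ is bounded when $d$ is bounded away from zero. By \eqref{y}, so is $\eta$.

\subsection{The tail of $W$}

For large $d$ we have $r(d)\to\rho_3>\rho_2$. By \eqref{eq} the string is then descending, and $t=\sqrt{p^2-1}=h(r_0)\to0$. The horizontal position $x_0$ of its turning point is to be compared with $X(r_0)$:
\[
x_0=p\int_t^\infty\frac{dh}{\mu\sqrt{h^2-t^2}}\,,\qquad X(r_0)=\int_t^\infty\frac{dh}{\mu h}\,.
\]
Near the wall $\mu=2+O(h)$. Therefore the limit $h_0$ in \eqref{tail} exists, and $x_0-X(r_0)\to\frac12\ln2$. Thus $2x_0=\ln(2h_0/t)+o(1)$. The string is symmetric about its turning point, so $d=2x_0-X(\rho_3)+o(1)$. We find
\[
W'(d)=p-1=2h_0^2\,\e^{-2X(\rho_3)}\,\e^{-2d}\bigl(1+o(1)\bigr)\,,
\]
and integration gives \eqref{tail}.

\subsection{Bounds on $a$ and $b$}

Write $s=\sin\alpha$. Differentiating $\partial_d\alpha+\tan\alpha\,\partial_r\alpha=-m$ with respect to $r$ shows that $\partial_r\alpha$ changes along a string at the rate $-m'-a^2$. The difference $u=\partial_r\alpha-\cos\alpha/r$ therefore obeys
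\[
\dot u=2+\frac2v-a^2-\frac{(1-2v)s}{v}\ \ge\ \frac1{r^2}-a^2\,.
\]
It vanishes at the quark, and it increases wherever it is negative. Hence $u\ge0$, which is $a\ge1/r$.

The bound $b\ge\frac m2$ is obvious if $s\le-\frac12$ at the endpoint. Otherwise $s>-\frac12$ along the whole string, and the bound is equivalent to $\psi\ge d$, where $\psi=\cos\alpha/[m(s+\frac12)]$. The function $\psi$ vanishes at the quark, and
\[
(\dot\psi-1)(s+\tfrac12)^2=\tfrac34+(N-1)\,s\,(s+\tfrac12)\,,\qquad N=\frac{1+v}{2(1-v)^2}\ge\tfrac12\,.
\]
The right hand side is non-negative for $0\le s\le1$, which settles the case of ascending strings. For $-\frac12<s<0$ it is non-negative if $N\le13$. Now, a string ending at $v\le\frac12$ with $-\frac12<s<0$ has $p>\sqrt3\,\e^{-1/2}>1.05$. It therefore stays in the region $v<0.73$, where $N<12$. This settles the case $v\le\frac12$.

Finally, the first inequality in \eqref{y} reads $\cos\alpha/d\ge S+s$. For a descending string with $m\ge1$, this gives $b\ge S+(m-1)|s|\ge S$. For $m<1$ we write
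\[
b=m\Bigl(\frac{\cos\alpha}{d}-s\Bigr)+(1-m)\frac{\cos\alpha}{d}
\]
and use $\cos\alpha=p/w>1/w$ and $d\le L$. This proves \eqref{bdown}.

\end{document}
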